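\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,url}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\covol}{\operatorname{covol}}

\begin{document}
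\title[Fontaine fields in bounded dimension]{Infinitely many fields with no everywhere good abelian varieties of bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 11G35, 11J97, 11R45}
\keywords{Everywhere good reduction, Fontaine fields, Vojta's conjecture, fields of moduli}

\begin{abstract}
Fix $n\ge 2$ and $g\ge 1$. Assuming Vojta's conjecture, we show that infinitely many number fields of degree $n$ carry no non-zero abelian variety of dimension at most $g$ with everywhere good reduction. For $n\ge3$, this is true of all but $O(X^{1/2+\eps})$ of the fields with squarefree discriminant up to $X$. For $n\le5$, it is true of a positive proportion of all fields. The proof includes an unconditional extension of Fontaine's theorem to abelian varieties that are only isogenous to their conjugates.
\end{abstract}

\maketitle

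\tableofcontents

\section{Introduction}

Over a fixed number field, only finitely many abelian varieties of a given dimension have everywhere good reduction \cite{Fa}. Over $\Q$ there are none, by Fontaine \cite{Fo} and Abrashkin \cite{Ab}. Brumer and Kramer \cite{BK} call a field with this last property a {\em Fontaine field}. Building on work of Schoof \cite{Sch}, they find 26847 of them under GRH, and their Question 1 asks for the number of such fields in each degree.

Their method needs the root discriminant to be small, and so does the analytic method of \cite{Tch}. Each therefore reaches only finitely many fields of a given degree. For elliptic curves there are other criteria, such as that of \cite{St}. We know of no infinite set of fields over which abelian surfaces had been excluded. In this paper we bound the dimension and let the discriminant grow.

\begin{Def}
A number field $K$ is {\em $g$-Fontaine} if no abelian variety $A$ over $K$ with $1\le\dim A\le g$ has everywhere good reduction. It is {\em lightly ramified} if every rational prime has at least one unramified place in $K$. It is {\em primitive} if its only subfields are $\Q$ and $K$.
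\end{Def}

Write $\Delta_K$ for the absolute value of the discriminant, $\delta_K$ for the root discriminant and $\gamma_K$ for the root discriminant of the Galois closure of $K$. Suppose that $[K:\Q]\ge3$ and $\Delta_K$ is squarefree. Then $K$ is lightly ramified, because $\sum_{v\mid p}f_v(e_v-1)\le1$. It is also primitive, because $\Delta_F^{[K:F]}$ divides $\Delta_K$ for each subfield $F$.

Heights are absolute and logarithmic. For a point $P$ outside a divisor $D$ on a variety over $k$, the truncated counting function $N^{(1)}(D,P)$ is $[k(P):\Q]^{-1}\sum\log N\mathfrak p$. The sum runs over the primes of $k(P)$ at which $P$ meets $D$ on a fixed model. Our hypothesis is Vojta's conjecture \cite[Conj. 2.3]{Vo}.

\medskip

\noindent{\bf Hypothesis V}: \quad
\fbox{\parbox{262pt}{Let $W$ be a smooth projective variety over a number field $k$, with a normal crossings divisor $D$ and an ample divisor $H$. Given $r\ge1$ and $\eps>0$,
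$$h_{K_W+D}(P)\le N^{(1)}(D,P)+\log\delta_{k(P)}+\eps h_H(P)+O(1)$$
for all $P$ of degree at most $r$ outside a proper closed subset.}}

\medskip

Proofs of this conjecture have recently been announced, as reported in \cite{Pre2}. We do not rely on them, and we mark each statement that uses Hypothesis {\bf V}. GRH is not needed.

\begin{theo}\label{Main}
Assume {\bf V}. Fix $n\ge2$, $g\ge1$ and $\eps>0$. Consider the fields $K$ of degree $n$ with $\Delta_K\le X$ such that
\begin{enumerate}[{\rm i)}]
\item $K$ is primitive and lightly ramified, if $n\ge3$;
\item $\Delta_K$ is prime, if $n=2$.
\end{enumerate}
All but $O(X^{1/2+\eps})$ of them are $g$-Fontaine.
\end{theo}

The exponent does not depend on $n$ or $g$, and it is below the known lower bounds for the number of such fields.

\begin{cor}\label{MainCor}
Assume {\bf V} and fix $g\ge1$.
\begin{enumerate}[{\rm i)}]
\item There are infinitely many $g$-Fontaine fields of each degree $n\ge2$. For $n\ge3$, they have density one among the fields with squarefree discriminant.
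\item For $2\le n\le5$, the $g$-Fontaine fields have positive lower density among all fields of degree $n$.
\item There is an infinite algebraic extension of $\Q$ all of whose finite subextensions are $g$-Fontaine.
\end{enumerate}
\end{cor}

The proof has two halves. The first is a count in which the ground field varies.

\begin{theo}\label{CountAV}
Assume {\bf V}. Fix $n$, $g$, $\eps>0$ and a finite set $S$ of rational primes. Consider the principally polarized abelian varieties of dimension $g$, good outside $S$, over all fields $K$ with $[K:\Q]\le n$ and $\gamma_K\le T$. They form $O(T^{1+\eps})$ isomorphism classes over $\ov\Q$.
\end{theo}

This alone is not enough, since a single class with field of moduli $\Q$ can have everywhere good models over a positive proportion of all fields. The second half controls such classes. It is unconditional and holds in every dimension.

\begin{theo}\label{Moduli}
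Let $B\ne0$ be an abelian variety over $\ov\Q$ that is isogenous to all its Galois conjugates. Then there is a prime $p$ with the following property. If $A$ is defined over a number field $K\subset\ov\Q$ and $A_{\ov\Q}$ is isogenous to $B$, then $A$ has bad reduction at every unramified place of $K$ over $p$.
\end{theo}

In \S\ref{Vojta}, we turn Vojta's inequality into a bound for the covolume of a lattice of tangent vectors. In \S\ref{Lattices}, we attach a second lattice to an algebraic point of the moduli space. Negativity of the tangent bundle shows that it has few short vectors, so one random congruence removes them all. In \S\ref{Counting}, we show that too many points would force a short vector to survive. Theorem \ref{Moduli} is proved in \S\ref{FieldsOfModuli}, and the remaining statements in \S\ref{AbVar}. We do not settle Question 1 of \cite{BK} itself, which concerns all dimensions at once. See \S\ref{Last}.

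Several ideas come from elsewhere. Pasten \cite{Pa} relates the $abc$ conjecture to small ``arithmetic derivatives'' found by the geometry of numbers, and the lattice in \S\ref{Vojta} is a higher dimensional form of that device. Peyre \cite{Pe} studies rational points through their tangent lattices. Vojta's conjecture is used to count points in \cite{McK} and \cite{Pre1}, and it is applied to the moduli of abelian varieties in \cite{AV}. Granville \cite{Gr} uses $abc$ to count the twists of a hyperelliptic curve that have points. The descent in \S\ref{FieldsOfModuli} follows Ribet's treatment of $\Q$-curves \cite{Ri}.

\section{Applications of Vojta's inequality}\label{Vojta}

\begin{lem}\label{Disc}
Let $[K:\Q]\le n$ and let $e_p$ be the ramification index of $p$ in the Galois closure of $K$. With constants depending only on $n$,
$$\prod_p p^{1-1/e_p}\le\gamma_K\ll\prod_p p^{1-1/e_p}\qquad\text{and}\qquad\gamma_K\ll\Delta_K^{1/2}.$$
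\end{lem}

\begin{proof}
The exponent of $p$ in $\gamma_K$ is at least $1-1/e_p$. It is bounded for $p\le n$ and equals $1-1/e_p$ for $p>n$. In the latter case, $\ord_p\Delta_K$ is $[K:\Q]$ minus the number of orbits of inertia on the embeddings of $K$. This is at least 1 if $e_p=2$ and at least 2 if $e_p\ge3$.
\end{proof}

Every vector bundle on a projective $\Q$-scheme is given norms $\|\cdot\|_p$ from an integral model, and a Hermitian norm $\|\cdot\|$ invariant under complex conjugation. A map of vector bundles then has bounded operator norm at each place. Normal crossings divisors are taken to have smooth components.

\begin{Not}\label{UNot}
Until the end of \S\ref{Counting}, $\ov U$ is a smooth projective $\Q$-scheme of pure dimension $d\ge1$ and $U$ is the complement of a normal crossings divisor $D_U$. We assume:
\begin{enumerate}[\, (H1)]
\item $\Omega^1_{\ov U}(\log D_U)$ is nef;
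\item every closed subvariety of $U_{\ov\Q}$ of positive dimension is of log general type.
\end{enumerate}
Fix $n\ge1$. Fix a multiple $N$ of $n!$ such that $(\ov U,D_U)$ extends to a smooth projective scheme with a relative normal crossings divisor over $\Z[1/N]$. Let $\cU$ be the resulting model of $U$. A point $x$ of $U(\ov\Q)$ is {\em integral} if it lies in $\cU(\ov\Z[1/N])$. Put $\gamma_x=\gamma_{\Q(x)}$, and let $h\ge1$ be an ample height on $\ov U$.
\end{Not}

\begin{prop}\label{Height}
Assume {\bf V}. Integral points $x$ of degree at most $n$ satisfy $h(x)\ll1+\log\gamma_x$.
\end{prop}

\begin{proof}
By Noetherian induction, it is enough to prove the bound on a dense open subset of each subvariety $Z$ of $U_{\ov\Q}$. We may assume that $\dim Z>0$. Let $W$ be a resolution of the closure of $Z$, defined over a number field $k$, on which the reduced preimage $D$ of $D_U$ has normal crossings. If $P$ lies over an integral point $x$, at a point where the resolution is an isomorphism, then $N^{(1)}(D,P)=O(1)$ and $\delta_{k(P)}\le\delta_k\gamma_x$. By (H2), $K_W+D$ is big, so $h_H\ll h_{K_W+D}+O(1)$ on a dense open subset. Now apply {\bf V} with $\eps$ small.
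\end{proof}

\begin{Not}\label{LP}
Let $W$ be a smooth projective geometrically irreducible variety of dimension $w$ over $\Q$, with a normal crossings divisor $D$. Put $\cT=T_W(-\log D)$. Choose $N_W$ so that $(W,D)$ extends to a smooth projective scheme with a relative normal crossings divisor over $\Z[1/N_W]$. Away from $N_W$, the norms on $\cT$ are those of this model.

Let $P$ be in $W(\Q)\setminus D$. For $p\nmid N_W$, choose \'etale coordinates $u_1,\dots,u_w$ vanishing at the reduction of $P$, such that $D$ is given there by $u_1\cdots u_s=0$. Put
$$m_j=\ord_pu_j(P),\qquad\theta_p=\sum_{j\le s}m_j\,u_j\frac{\partial}{\partial u_j}.$$
Let $L_P$ be the lattice in the $\Q$-vector space $T_PW$ with the following completions. At $p\mid N_W$, take the unit ball of $\|\cdot\|_p$. At $p\nmid N_W$, take the sum of the unit ball and $\Z_p\,p^{-1}\theta_p(P)$.
\end{Not}

One may think of $p^{-1}\theta_p(P)$ as the derivative of $P$ with respect to $p$.

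\begin{prop}\label{Covol}
The lattices $L_P$ have the following properties.
\begin{enumerate}[{\rm i)}]
\item Assume {\bf V}. For $H$ ample and $\eps>0$, we have $\log\covol(L_P)\le\eps h_H(P)+O(1)$ outside a proper closed subset of $W$.
\item For each morphism $y\colon W\to\bP^1$, there is an integer $N_y\ge1$ as follows. If $y(P)\ne\infty$ and $v$ is in $L_P$, then $|v(y)|\ll(1+y(P)^2)\|v\|$, and $N_yv(y)$ is $p$-integral whenever $y(P)$ is.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\det\cT$ is dual to $K_W+D$, the lattice defined by the unit balls has log covolume $h_{K_W+D}(P)+O(1)$. Suppose that $P$ meets $D$ at $p\nmid N_W$. Then $L_P$ is larger by a factor $p$, unless $p$ divides every $m_j$. In that case $\log p\le p^{-1}m_1\log p$. Since $\sum_pm_1\log p\ll h_H(P)+O(1)$, these exceptional primes contribute $O(\eps h_H(P))+O(1)$ to $N^{(1)}(D,P)$, as we see by treating $p\le1/\eps$ separately. Hence
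$$\log\covol(L_P)\le h_{K_W+D}(P)-N^{(1)}(D,P)+O(\eps h_H(P))+O(1),$$
and (i) follows from {\bf V}.

The map $dy\colon\cT\to y^*T_{\bP^1}$ is bounded at each place. This proves (ii) at infinity and at any finite set of primes. For the other $p$, the morphism $y$ extends over $\Z_p$. Each $u_j(P)$ is divisible by $p$, so $p^{-1}\theta_p(P)$ is integral as an ordinary tangent vector. The same then holds for $v$, and so $v(y)$ is $p$-integral.
\end{proof}

\section{Some geometry of numbers}\label{Lattices}

Let $\ov V=\Sym^n\ov U$. Let $V$ be the smooth open subset consisting of sums of $n$ distinct points of $U$. Write $\cE$ for the logarithmic tangent bundle of $\ov U{}^n$, with norms invariant under permutation of the factors and given by our model at $p\nmid N$.

Let $x$ be an integral point of degree exactly $n$, with conjugates $\mathbf x=(x_1,\dots,x_n)$. It defines a point $[x]$ of $V(\Q)$. The tangent space $T_x=T_{[x]}V$ has dimension $nd$ over $\Q$, and $T_x\otimes\ov\Q$ is the fibre of $\cE$ at $\mathbf x$. Thus $T_x$ has a norm at each place of $\Q$. By the symmetry of the norms, it does not depend on how that place is extended to $\ov\Q$.

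\begin{Not}\label{Lambda}
Let $p\nmid N$ and $e=n!$. Write $\breve\Z_p$ for the Witt vectors of $\ov\F_p$ and put $\cO_p=\breve\Z_p[p^{1/e}]$. There is a $\breve\Z_p$-linear derivation
$$\partial_p\colon\cO_p\to\cO_p/p\cO_p,\qquad\partial_p(p^{i/e})=\tfrac ie\,p^{i/e}\quad(i\ge0).$$
Since $\Q(x)$ is tame at $p$, we may view $\mathbf x$ as an $\cO_p$-point of $\cU^n$. Let $M_p$ be its tangent module, which is free over $\cO_p$. The derivation $\varphi\mapsto\partial_p(\varphi(\mathbf x))$ is an element $\tau_p$ of $M_p/pM_p$.

Let $\Lambda_x$ be the lattice in $T_x$ with the following completions. At $p\mid N$, take the unit ball. At $p\nmid N$, take
$$\{\xi\in T_x\otimes\Q_p\ :\ p\xi\in M_p\text{ and }p\xi\equiv b\tau_p\bmod pM_p\text{ for some }b\in\Z_p\}.$$
\end{Not}

Let $e_p$ be the ramification index of $p$ in the Galois closure of $\Q(x)$. The coordinates of $\mathbf x$ lie in $\breve\Z_p[p^{1/e_p}]$, so
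\begin{equation}\label{TauDiv}
\tau_p\in p^{1/e_p}M_p/pM_p.
\end{equation}
In particular, the completion of $\Lambda_x$ at an unramified prime is the unit ball.

\begin{lem}\label{Short}
Let $\eps>0$. Linearly independent vectors $\xi_1,\dots,\xi_r$ of $\Lambda_x$ satisfy
$$\|\xi_1\|\cdots\|\xi_r\|\gg\gamma_x^{-1}\exp(-\eps h(x)).$$
\end{lem}

\begin{proof}
Put $\omega=\xi_1\wedge\dots\wedge\xi_r$. It defines a point of the projective bundle of lines in $\bigwedge^r\cE$. The height of that point for $\cO(1)$ is $\log\|\omega\|+\sum_p\log\|\omega\|_p$. By (H1), the dual of $\bigwedge^r\cE$ is nef. Thus $\cO(1)$ is nef and relatively ample, and it becomes ample on adding any positive multiple of an ample class from $\ov U{}^n$. Therefore
$$\log\|\omega\|+\sum_p\log\|\omega\|_p\ge-\eps h(x)-O(1).$$
For $p\mid N$, we have $\|\omega\|_p\le1$. For $p\nmid N$, lift $\tau_p$ to $\tilde\tau$ in $M_p$. Each $\xi_i$ lies in $M_p+\Z_p\,p^{-1}\tilde\tau$. When $\omega$ is expanded, $\tilde\tau$ occurs at most once in each non-zero term. Hence $\|\omega\|_p\le p^{1-1/e_p}$ by \eqref{TauDiv}. We conclude by Lemma \ref{Disc} and Hadamard's inequality.
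\end{proof}

Fix an affine open subset $U_0$ of $U$ and a closed embedding $z\colon U_0\to\bA^m$. We take $N$ large enough for $z$ to extend to a closed embedding of an open subscheme of $\cU$. For $x$ in $U_0$, put
$$\mathbf s([x])=\Big(\sum_{j=1}^nz(x_j)^\alpha\Big)_{|\alpha|\le2n-1}\in\Q^M,$$
where $M$ is the number of multi-indices $\alpha$. The entries of $\mathbf s$ are regular functions on $\Sym^nU_0$. They distinguish the points $[x]$, since a polynomial of degree $2n-1$ can vanish at $2n-1$ given points without vanishing at another one.

Call a prime $q\nmid N$ {\em regular} for $x$ if the points $z(x_j)$ are integral and pairwise distinct modulo every prime over $q$. Their coordinates, and the differences of those coordinates, have bounded degree and height $O(h(x))$. So all but $O(h(x))$ primes are regular.

\begin{lem}\label{Inject}
If $q$ is regular for $x$, then $d\mathbf s$ maps $\Lambda_x$ into $\Z_{(q)}^M$ and induces an injection $\Lambda_x/q\Lambda_x\to\F_q^M$.
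\end{lem}

\begin{proof}
Inertia at $q$ permutes the $x_j$ and preserves their reductions, so it fixes them. Thus $q$ is unramified, $\Lambda_x\otimes\Z_q$ is the unit ball and $d\mathbf s$ is integral on it. A vector $\xi$ outside $q\Lambda_x$ reduces to tangent vectors at $n$ distinct points of $\bA^m(\ov\F_q)$, not all zero. A polynomial of degree $2n-1$ can have any prescribed differential at one of these points and zero differential at the others. Hence $d\mathbf s(\xi)\not\equiv0\bmod q$.
\end{proof}

\begin{prop}\label{Hash}
Assume {\bf V}. Fix $\eta>0$, let $T$ be large and put $Q=T^{1+(nd+3)\eta}$. Let $\Sigma$ be a finite set of points $[x]$, where $x$ in $U_0$ is integral of degree $n$ and $\gamma_x\le T$. There are a prime $q$ in $[Q,2Q]$ and a vector $\mathbf a$ in $\{0,\dots,q-1\}^M$ such that at least half the points of $\Sigma$ satisfy:
\begin{equation}\label{Good}
\begin{array}{l}
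q\text{ is regular for }x,\text{ and }\mathbf a\cdot d\mathbf s(\xi)\not\equiv0\bmod q\\[2pt]
\text{for all }\xi\text{ in }\Lambda_x\text{ with }0<\|\xi\|\le T^\eta.
\end{array}
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{Height}, $h(x)\ll\log T$. By Lemma \ref{Short}, the successive minima of $\Lambda_x$ satisfy $\lambda_1\cdots\lambda_r\gg T^{-1-\eta}$ for all $r$. The number of vectors of length at most $T^\eta$ is therefore
$$\ll\prod_i\max(1,T^\eta/\lambda_i)\ll T^{1+(nd+1)\eta}.$$
None of the non-zero ones lies in $q\Lambda_x$ for $q\ge Q$, since $Q\lambda_1>T^\eta$.

Choose $q$ and then $\mathbf a$ uniformly at random. The probability that $q$ is not regular for a given $x$ is $O((\log T)^2/Q)$. If $q$ is regular, then by Lemma \ref{Inject} each of the vectors above satisfies $\mathbf a\cdot d\mathbf s(\xi)\equiv0$ with probability $1/q$. So \eqref{Good} fails with probability $O(T^{-2\eta})$, which is less than $1/2$.
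\end{proof}

\section{Counting integral points}\label{Counting}

We first compare the two lattices.

\begin{lem}\label{Compare}
Let $(W,D)$ be as in Notation \ref{LP}, and let $\pi\colon W\to\ov V$ be a morphism with $\pi(W\setminus D)\subseteq V$. There is an integer $N_\pi\ge1$ as follows. Let $P$ be in $W(\Q)\setminus D$, with $\pi(P)=[x]$ for an integral point $x$ of degree $n$. Then every $v$ in $L_P$ satisfies
$$N_\pi\,d\pi(v)\in\Lambda_x\qquad\text{and}\qquad\|d\pi(v)\|\ll\|v\|.$$
\end{lem}

\begin{proof}
The orderings of the $n$ points form an \'etale $S_n$-torsor over $W\setminus D$. Let $\nu\colon\widetilde W\to W$ be the normalization of $W$ in this torsor. Since $\ov U{}^n\to\ov V$ is finite, $\pi$ lifts to a morphism $\tilde\pi\colon\widetilde W\to\ov U{}^n$.

Outside codimension two, $\widetilde W$ and the reduced preimage $\widetilde D$ of $D$ are smooth, and $\nu^*\cT=T_{\widetilde W}(-\log\widetilde D)$. The preimage of the boundary of $\ov U{}^n$ lies in $\widetilde D$. So $d\tilde\pi$ gives a map $\nu^*\cT\to\tilde\pi^*\cE$ outside codimension two, and it extends by normality. It is bounded at each place. This proves the lemma at infinity and at any finite set of primes.

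Let $p\nmid NN_W$ be such that $\nu$ and $\tilde\pi$ extend over $\Z_p$, with $\nu$ finite and a torsor outside $D$. Use the coordinates of Notation \ref{LP} and put
$$R=\breve\Z_p[[t_1,\dots,t_w]],\qquad u_j=t_j^e\ \ (j\le s),\qquad u_j=t_j\ \ (j>s).$$
By Abhyankar's lemma \cite[Exp. XIII, App. I]{SGA}, the torsor has a section over $R[1/u_1\cdots u_s]$. As $R$ is normal and $\nu$ is finite, the section extends over $R$. The point $P$ lifts to a homomorphism $R\to\cO_p$. For $j\le s$, it sends $t_j$ to $p^{m_j/e}$ times a unit of $\breve\Z_p$. For $j>s$, it sends $t_j$ into $p\Z_p$. Composing with $\tilde\pi$, and reordering if necessary, we obtain an $R$-point that specializes to $\mathbf x$. It is a point of $\cU^n$, because $x$ is integral.

A function $\varphi$ on $\cU^n$ that is regular at the reduction of $\mathbf x$ thus becomes an element of $R$. The vector fields $u_j\,\partial/\partial u_j=e^{-1}t_j\,\partial/\partial t_j$ for $j\le s$, and $\partial/\partial u_j$ for $j>s$, preserve $R$. So $d\pi$ maps the unit ball into $M_p$. Moreover,
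$$(\theta_p\varphi)(P)\equiv\partial_p(\varphi(P))\bmod p\qquad\text{for all }\varphi\text{ in }R.$$
Indeed, both sides are continuous $\breve\Z_p$-derivations $R\to\cO_p/p\cO_p$, and they agree on each $t_j$. Hence $d\pi(\theta_p(P))$ reduces to $\tau_p$. By Notation \ref{Lambda}, $d\pi$ maps $L_P\otimes\Z_p$ into $\Lambda_x\otimes\Z_p$.
\end{proof}

\begin{theo}\label{Count}
Assume {\bf V} and let $\eps>0$. The number of integral points $x$ of $U$ with degree at most $n$ and $\gamma_x\le T$ is $O(T^{1+\eps})$.
\end{theo}

\begin{proof}
Enlarging $N$ only adds integral points. We may therefore restrict to points of degree exactly $n$ in one affine open set $U_0$ as in \S\ref{Lattices}. Let $\Sigma_T$ be the set of the corresponding $[x]$, which is finite by Proposition \ref{Height}. If the theorem is false, there is an $\eta>0$ with $(nd+3)\eta\le1$ such that $|\Sigma_T|\ge T^{1+(nd+4)\eta}$ along a sequence of $T$ tending to infinity.

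For each such $T$, take $q$ and $\mathbf a$ from Proposition \ref{Hash}, so that $q\le2T^2$. There are an integer $c$ with $0\le c<q$ and a subset $C_T$ of $\Sigma_T$ with $|C_T|\ge T^\eta/4$, whose points all satisfy \eqref{Good} and
\begin{equation}\label{Class}
\mathbf a\cdot\mathbf s([x])\equiv c\bmod q.
\end{equation}

\smallskip

$\bullet$ Step 1: an auxiliary variety. Fix an integer $k$ with
\begin{equation}\label{kBig}
(k-M-2)\,\eta/2>4(M+2)+1.
\end{equation}
As $T$ varies, consider all the rational points
$$(q,c,\mathbf a,[x^{(1)}],\dots,[x^{(k)}])\in(\bP^1)^{M+2}\times\ov V{}^k,\qquad[x^{(i)}]\in C_T.$$
We call them {\em marked}. Choose a complex linear form in the entries of $\mathbf s$ that is injective on the countable set $\bigcup C_T$. Applied to the last $k$ entries, it maps the marked points onto a union of arbitrarily large grids in $\bA^k$, which is Zariski dense. So the closure of the marked points has an irreducible component $Z$ of dimension $w\ge k$. Its marked points are dense, and thus $Z$ is geometrically irreducible. Each $T$ gives finitely many marked points. Hence every dense open subset of $Z$ contains marked points with $T$ arbitrarily large.

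We now regard $q$, $c$ and the entries of $\mathbf a$ as $M+2$ functions on $Z$, and call them {\em parameters}. Let $\pi_1,\dots,\pi_k$ be the projections to $\ov V$. Define rational functions $f_i$ on $Z$ by
\begin{equation}\label{fi}
\mathbf a\cdot(\mathbf s\circ\pi_i)=c+qf_i.
\end{equation}
Choose a resolution $W\to Z$ on which each $f_i$ is a morphism to $\bP^1$, with a normal crossings divisor $D$ containing every $\pi_i^{-1}(\ov V\setminus V)$.

Let $P$ be a marked point in a sufficiently small dense open subset of $W\setminus D$, on which $W\to Z$ is an isomorphism. The constants below do not depend on $P$ or $T$. The pullback to $W$ of an ample class on $Z$ is big. So $h_H(P)\ll\log T$ by Proposition \ref{Height}, and Proposition \ref{Covol}(i) gives
$$\covol(L_P)\ll T.$$

\smallskip

$\bullet$ Step 2: a short vector that kills the parameters. Each parameter $y$ has an integer value at $P$, of size at most $2T^2$. By Proposition \ref{Covol}(ii), the linear form $v\mapsto N_yv(y)$ takes integer values on $L_P$ and has norm $O(T^4)$. Consider the symmetric convex set
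$$\{v\in T_PW\otimes\mathbb R\ :\ \|v\|\le T^{\eta/2},\ \ |N_yv(y)|<1\text{ for all parameters }y\}.$$
Choose a subspace of codimension $M+2$ on which all these forms vanish. The convex set contains the product of a ball of radius $T^{\eta/2}/2$ in that subspace and a ball of radius $\gg T^{-4}$ in its orthogonal complement. Its volume is therefore
$$\gg T^{(w-M-2)\eta/2-4(M+2)}.$$
For large $T$, this exceeds $2^w\covol(L_P)$ by \eqref{kBig}. Minkowski's theorem provides $v\ne0$ in $L_P$ with
$$\|v\|\le T^{\eta/2},\qquad v(q)=v(c)=0,\qquad v(\mathbf a)=0.$$

\smallskip

$\bullet$ Step 3: the contradiction. The map from $W$ to $(\bP^1)^{M+2}\times\ov V{}^k$ is an immersion at $P$. So $d\pi_i(v)\ne0$ for some $i$. By Lemma \ref{Compare}, $\xi=N_{\pi_i}d\pi_i(v)$ is a non-zero vector of $\Lambda_{x^{(i)}}$, and $\|\xi\|\le T^\eta$ for large $T$. Applying $v$ to \eqref{fi}, we find that
$$\mathbf a\cdot d\mathbf s(\xi)=q\,N_{\pi_i}v(f_i).$$
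By \eqref{Class}, $f_i(P)$ is $q$-integral. For large $T$, the prime $q$ does not divide $N_{f_i}$, so $v(f_i)$ is $q$-integral by Proposition \ref{Covol}(ii). Thus $\mathbf a\cdot d\mathbf s(\xi)\equiv0\bmod q$, contrary to \eqref{Good}.
\end{proof}

\section{Fields of moduli}\label{FieldsOfModuli}

Hypothesis {\bf V} is not used in this section. We need Fontaine's theorem in the following form. The cyclotomic character has Hodge--Tate weight 1.

\begin{lem}\label{FontaineRep}
Let $r$ be a $3$-adic representation of $G_\Q$, unramified outside $3$ and crystalline at $3$ with Hodge--Tate weights in $\{0,1\}$. For $p\ne3$, each eigenvalue of $r(\mathrm{Frob}_p)$ is $1$ or $p$.
\end{lem}

\begin{proof}
View $r$ as a representation over $\Q_3$ and choose a stable lattice. By \cite{Br}, it is the Tate module of a 3-divisible group over $\Z_3$. Its quotients modulo $3^i$ therefore come from finite flat group schemes over $\Z$, by gluing \cite[Prop. 2.3]{Sch}. Every commutative finite flat group scheme of 3-power order over $\Z$ is the sum of a constant group and a diagonalizable group \cite{Fo}. So $(\mathrm{Frob}_p-1)(\mathrm{Frob}_p-p)$ kills the lattice.
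\end{proof}

\begin{proof}[Proof of Theorem \ref{Moduli}]
By a {\em model} we mean an abelian variety $A$ over a number field $K\subset\ov\Q$ together with an isogeny $A_{\ov\Q}\to B$. Suppose that for every $p$, some model has good reduction at an unramified place over $p$.

Put $Y=V_3(B)\otimes\ov\Q_3$ and $E=\End(B)\otimes\ov\Q_3$. Let $\cG$ be the group of pairs $(\sigma,\mu)$, where $\sigma$ is in $G_\Q$ and $\mu\colon{}^\sigma\! B\to B$ is a quasi-isogeny. It is an extension of $G_\Q$ by $(\End(B)\otimes\Q)^\times$. It acts on $Y$ by $\mu\circ\sigma$ and normalizes $E$. A model over $K$ gives a section $G_K\to\cG$. Any two sections obtained in this way agree on an open subgroup.

Fix one model. Let $L/\Q$ be a finite Galois extension over which its conjugates and all homomorphisms between them are defined. Its section identifies $G_L$ with a normal subgroup of $\cG$ that commutes with $E$.

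For each $p$, our assumption gives a section over a full inertia group $I_p\subset G_\Q$. For almost all $p$, we take the section of the fixed model. Through these sections, $I_p$ acts trivially on $Y$ when $p\ne3$, and the action of $I_3$ is crystalline with weights 0 and 1. Also, each $I_p$ commutes with $E$, since endomorphisms are unramified at places of good reduction.

The action of $\cG$ on the centre of $E$ factors through $\operatorname{Gal}(L/\Q)$ and is trivial on every $I_p$. It is trivial by Minkowski's discriminant bound. So $\cG$ preserves each $E$-isotypic component of $Y$. Write one of them as $Y_1\otimes Y_2$, where $Y_2$ is a simple $E$-module and $E$ acts on that factor only. By the Skolem--Noether theorem, each element of $\cG$ acts as a tensor product of two operators. The first of them defines a homomorphism
$$\bar r\colon G_\Q\to\mathrm{PGL}(Y_1).$$
The groups $G_L$ and $I_p$ act as $r_L\otimes1$ and $r_p\otimes1$, for linear representations $r_L$ and $r_p$ that lift $\bar r$.

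Lift $\bar r$ to a function $\tilde r\colon G_\Q\to\mathrm{GL}(Y_1)$ with $\tilde r(1)=1$ and $\tilde r(\sigma\tau)=\tilde r(\sigma)r_L(\tau)$ for $\tau$ in $G_L$. Since $G_L$ is normal in $\cG$, the associated scalar 2-cocycle is inflated from $\operatorname{Gal}(L/\Q)$. Tate's theorem \cite[\S6]{Se} says that $H^2(G_\Q,\ov\Q_3^\times)=0$, for the trivial action and the discrete topology. We may therefore multiply $\tilde r$ by a locally constant function to obtain a representation $r$. It agrees with $r_L$ on an open subgroup.

On $I_p$ we have $r=\psi_p\otimes r_p$. Here $\psi_p$ is a character of finite order, trivial for almost all $p$. We claim that $\psi_p$ is invariant under the decomposition group. For $p\ne3$ this is clear, since $r$ is scalar on $I_p$. Let $\phi$ be in the decomposition group at 3. Then $\psi_3^\phi\otimes r_3^\phi\simeq\psi_3\otimes r_3$, so $\psi_3^\phi\psi_3^{-1}$ occurs in $\operatorname{Hom}(r_3^\phi,r_3)$. It is thus a crystalline character of $I_3$ of finite order, and so it is trivial.

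The decomposition group is $I_p\rtimes\widehat\Z$, so $\psi_p$ extends to it. By class field theory, one Dirichlet character restricts to $\psi_p$ on $I_p$ for every $p$. After twisting by its inverse, $r$ satisfies the hypotheses of Lemma \ref{FontaineRep}. But on an open subgroup, $r$ is still a subrepresentation of the Tate module of an abelian variety. For almost all $p$, the eigenvalues of $r(\mathrm{Frob}_p)$ therefore have absolute value $\sqrt p$, a contradiction.
\end{proof}

\section{Abelian varieties of bounded dimension}\label{AbVar}

Let $U$ be the moduli scheme of principally polarized abelian varieties of a given dimension with symplectic level 3 structure. It is a scheme over $\Q(\zeta_3)$, which we view over $\Q$. Let $\ov U$ be a smooth projective toroidal compactification with normal crossings boundary. Then $\Omega^1_{\ov U}(\log D_U)$ is the symmetric square of the extended Hodge bundle \cite[Ch. IV]{FC}, and that bundle is nef \cite[Thm. 5]{Ka}. This gives (H1). A variety with a generically finite period map is of log general type \cite{Zu}, which gives (H2).

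Let $B$ be principally polarized over $K\subset\ov\Q$. Write $\Phi_B$ for the finite set of points of $U(\ov\Q)$ given by all level 3 structures on $B_{\ov\Q}$. Any one of them determines the polarized variety $B_{\ov\Q}$. They are all defined over $K(B[3])$. The fixed field $F_B$ of the stabilizer of $\Phi_B$ is the {\em field of moduli}, and it is contained in $K$. If $F_B=\Q$, then Theorem \ref{Moduli} applies to $B_{\ov\Q}$.

\begin{proof}[Proof of Theorem \ref{CountAV}]
Take $N$ divisible by 3 and by the primes of $S$. The points $x$ of $\Phi_B$ are then integral. The extension $K(B[3])/K$ has bounded degree and is unramified outside $N$. So $x$ has bounded degree, and $\gamma_x\ll\gamma_K$ by Lemma \ref{Disc}. Apply Theorem \ref{Count}.
\end{proof}

Suppose that $K$ is not $g$-Fontaine, as shown by a variety $A$. By Zarhin's trick, $B=(A\times A^\vee)^4$ has a principal polarization over $K$. We call any non-zero principally polarized variety of dimension at most $8g$ with everywhere good reduction over $K$ a {\em witness} for $K$.

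\begin{lem}\label{Thin}
Assume {\bf V}. Only $O(X^{1/2+\eps})$ fields $K$ of degree $n$ with $\Delta_K\le X$ have a witness $B$ with $F_B=K$.
\end{lem}

\begin{proof}
Such a field is determined by $B_{\ov\Q}$, and $\gamma_K\ll X^{1/2}$ by Lemma \ref{Disc}. Apply Theorem \ref{CountAV}.
\end{proof}

\begin{lem}\label{Quad}
Assume {\bf V}. There is a set $\mathcal M$ of integers greater than $1$, with $O(X^{1/2+\eps})$ elements up to $X$, that has the following property. If a quadratic field $K$ has a witness $B$ with $F_B=\Q$, then some element of $\mathcal M$ divides $\Delta_K$.
\end{lem}

\begin{proof}
Given such a $B$, let $m_B$ be the greatest common divisor of the $\Delta_{K'}$, where $K'$ runs over the quadratic fields having a witness isomorphic to $B$ over $\ov\Q$. Let $\mathcal M$ be the set of all the $m_B$. The prime of Theorem \ref{Moduli} ramifies in every such $K'$, so $m_B>1$.

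The field $\Q(\Phi_B)$ is Galois over $\Q$ and has bounded degree. For each $K'$, it lies in an extension of $K'$ that is unramified outside 3. So a prime $p\ne3$ that ramifies in it divides $m_B$ and has ramification index 2. By Lemma \ref{Disc}, $\gamma_x\ll m_B^{1/2}$ for $x$ in $\Phi_B$. Since $x$ determines $m_B$, Theorem \ref{Count} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $B$ be a witness for $K$. Since $K$ is primitive, $F_B$ is $K$ or $\Q$. The first case is counted in Lemma \ref{Thin}. If $K$ is lightly ramified, the second case is impossible by Theorem \ref{Moduli}. If $K$ is quadratic and $\Delta_K$ is prime, the second case forces $\Delta_K$ to belong to $\mathcal M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
For $n\ge3$, polynomials with squarefree discriminant generate $\gg X^{1/2+1/n}$ fields of degree $n$ with $\Delta_K\le X$ \cite{BSW}. This gives (i) for $n\ge3$. For $n=3,4,5$, a positive proportion of all fields have squarefree discriminant \cite{Bh}, and (ii) follows in these degrees.

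Let $n=2$. The fundamental discriminants with no prime factor up to $t$ have density $\gg1/\log t$. None of them is divisible by an element $m\le t$ of $\mathcal M$. The multiples of the other elements of $\mathcal M$ have upper density at most
$$\sum_{m\in\mathcal M,\ m>t}\frac1m\ll t^{-1/3}.$$
For large $t$, a set of positive lower density remains. By Lemmas \ref{Thin} and \ref{Quad}, almost all of its members belong to $g$-Fontaine fields. This completes (i) and (ii).

For (iii), put $L_0=\Q$. We choose cubic fields $K_i$ with squarefree discriminant such that $L_i=L_{i-1}K_i$ has degree 3 over $L_{i-1}$. At each stage, the last condition excludes finitely many fields. Call a cubic field $K$ {\em unsuitable} at stage $i$ if there is a witness $B$, for some number field, such that:
\begin{enumerate}[\, a)]
\item $F_B$ lies in $L_{i-1}K$ but not in $L_{i-1}$;
\item $L_{i-1}K(\Phi_B)$ is unramified over $L_{i-1}K$ outside 3.
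\end{enumerate}
Then the points $x$ of $\Phi_B$ have bounded degree and $\gamma_x\ll\Delta_K^{1/2}$, with constants depending on $L_{i-1}$. Also, $x$ determines $L_{i-1}K=L_{i-1}F_B$, a field with boundedly many cubic subfields. By Theorem \ref{Count}, there are $O(X^{1/2+\eps})$ unsuitable fields with $\Delta_K\le X$. So we can take $K_i$ outside this set.

We claim that every $L_j$ is $g$-Fontaine. Its subfields then are too, and $\bigcup L_j$ is the required extension. For $i\le j$, we have $L_j=L_i\otimes K_{i+1}\otimes\dots\otimes K_j$, and the cubic factors are lightly ramified. So every finite place of $L_i$ has an extension to $L_j$ that is unramified over $L_i$.

Suppose that $B$ is a witness for $L_j$, and let $i$ be least with $F_B\subseteq L_i$. Since $L_j$ is lightly ramified, Theorem \ref{Moduli} shows that $i\ge1$. The group $G_{L_i}$ permutes $\Phi_B$. At each finite place of $L_i$ not over 3, one of its inertia groups lies in $G_{L_j}$. That group acts trivially on $B[3]$ and hence on $\Phi_B$. As $L_i(\Phi_B)/L_i$ is Galois, it is unramified outside 3. Thus $K_i$ is unsuitable, a contradiction.
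\end{proof}

\section{What happens in unbounded dimension?}\label{Last}

A field is Fontaine when it is $g$-Fontaine for every $g$. The constants in Theorem \ref{Main} depend on $g$, and this cannot be avoided. Let $p\equiv1\bmod4$ be prime, with quadratic character $\chi_p$. The abelian variety attached to a newform in $S_2(\Gamma_0(p),\chi_p)$ has everywhere good reduction over $\Q(\sqrt p)$ by \cite{DR}, and such forms exist for $p\ge29$. Under {\bf V}, almost all of these fields are $g$-Fontaine for each fixed $g$, although none of them is Fontaine. The dimension of the abelian variety is the degree of the coefficient field of the form, so Theorem \ref{Main} has the following consequence.

\begin{cor}
Assume {\bf V} and fix $g$. For all but $O(X^{1/2+\eps})$ primes $p\le X$ with $p\equiv1\bmod4$, every newform in $S_2(\Gamma_0(p),\chi_p)$ has a coefficient field of degree greater than $g$.
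\end{cor}

For $p\equiv3\bmod4$, the character $\chi_p$ is odd and there are no such forms. The fields $\Q(\sqrt{-p})$ are therefore natural candidates for an infinite family of Fontaine fields. Our method does not decide whether they contain one.

\begin{thebibliography}{12345}
\bibitem[Ab]{Ab} V. A. Abrashkin, Galois modules of group schemes of period $p$ over the ring of Witt vectors, Math. USSR-Izv. {\bf 31} (1988), 1--46.
\bibitem[AV]{AV} D. Abramovich and A. V\'arilly-Alvarado, Level structures on abelian varieties and Vojta's conjecture, Compos. Math. {\bf 153} (2017), 373--394.
\bibitem[Bh]{Bh} M. Bhargava, The geometric sieve and the density of squarefree values of invariant polynomials, arXiv:1402.0031.
\bibitem[BSW]{BSW} M. Bhargava, A. Shankar and X. Wang, Squarefree values of polynomial discriminants I, Invent. Math. {\bf 228} (2022), 1037--1073.
\bibitem[Br]{Br} C. Breuil, Groupes $p$-divisibles, groupes finis et modules filtr\'es, Ann. of Math. {\bf 152} (2000), 489--549.
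\bibitem[BK]{BK} A. Brumer and K. Kramer, Fields with no everywhere good abelian varieties, arXiv:2603.17708.
\bibitem[DR]{DR} P. Deligne and M. Rapoport, Les sch\'emas de modules de courbes elliptiques, Lecture Notes in Math. {\bf 349}, Springer (1973), 143--316.
\bibitem[Fa]{Fa} G. Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, Invent. Math. {\bf 73} (1983), 349--366.
\bibitem[FC]{FC} G. Faltings and C.-L. Chai, Degeneration of Abelian Varieties, Springer, 1990.
\bibitem[Fo]{Fo} J.-M. Fontaine, Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$, Invent. Math. {\bf 81} (1985), 515--538.
\bibitem[Gr]{Gr} A. Granville, Rational and integral points on quadratic twists of a given hyperelliptic curve, Int. Math. Res. Not. (2007), no. 8.
\bibitem[Ka]{Ka} Y. Kawamata, Characterization of abelian varieties, Compos. Math. {\bf 43} (1981), 253--276.
\bibitem[McK]{McK} D. McKinnon, Vojta's conjecture implies the Batyrev--Manin conjecture for K3 surfaces, Bull. London Math. Soc. {\bf 43} (2011), 1111--1118.
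\bibitem[Pa]{Pa} H. Pasten, Arithmetic derivatives through geometry of numbers, Canad. Math. Bull. {\bf 65} (2022), 906--923.
\bibitem[Pe]{Pe} E. Peyre, Libert\'e et accumulation, Doc. Math. {\bf 22} (2017), 1615--1659.
\bibitem[Pre1]{Pre1} Counting elliptic curves over $\Q$ by conductor, preprint, arXiv:2612.24983.
\bibitem[Pre2]{Pre2} A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences, preprint, arXiv:2612.27652.
\bibitem[Ri]{Ri} K. Ribet, Abelian varieties over $\Q$ and modular forms, in: Modular Curves and Abelian Varieties, Birkh\"auser (2004), 241--261.
\bibitem[Sch]{Sch} R. Schoof, Abelian varieties over cyclotomic fields with good reduction everywhere, Math. Ann. {\bf 325} (2003), 413--448.
\bibitem[Se]{Se} J.-P. Serre, Modular forms of weight one and Galois representations, in: Algebraic Number Fields, Academic Press (1977), 193--268.
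\bibitem[SGA]{SGA} A. Grothendieck, Rev\^etements \'etales et groupe fondamental (SGA 1), Lecture Notes in Math. {\bf 224}, Springer, 1971.
\bibitem[St]{St} R. J. Stroeker, Reduction of elliptic curves over imaginary quadratic number fields, Pacific J. Math. {\bf 108} (1983), 451--463.
\bibitem[Tch]{Tch} P. Tchamitchian, Explicit lower bounds on the conductors of elliptic curves and abelian varieties over number fields, arXiv:2410.12922.
\bibitem[Vo]{Vo} P. Vojta, A more general $abc$ conjecture, Int. Math. Res. Not. (1998), no. 21, 1103--1116.
\bibitem[Zu]{Zu} K. Zuo, On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications, Asian J. Math. {\bf 4} (2000), 279--301.
\end{thebibliography}
\end{document}
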